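# A short proof of the central limit theorem for separable sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bai, Li and Pan on linear spectral statistics of $N^{-1}T_2^{1/2}XT_1X^\top T_2^{1/2}$, under its original hypotheses. For Gaussian entries, Itô's formula for one log-determinant gives the centering, the bias, the covariance and asymptotic normality together. The limiting bias and covariance come from a single $2\times2$ Riccati equation. General entries are handled by one comparison formula, used twice.

## 1. Introduction

### 1.1 The theorem

Let $c_n=n/N\to c\in(0,\infty)$ and
$$B=T_2^{1/2}WT_1W^\top T_2^{1/2},\qquad W=X/\sqrt N .$$
The hypotheses are those of [BLP].

**(A1)** $X=(x_{jk})$ is a real $N\times n$ matrix with independent entries, $\mathbb Ex_{jk}=0$, $\mathbb Ex_{jk}^2=1$ and $\mathbb Ex_{jk}^4=3$. For every $\delta>0$,
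$$n^{-2}\sum_{j,k}\mathbb E\,x_{jk}^4\mathbf 1_{|x_{jk}|>\delta\sqrt n}\to0.$$

**(A2)** $T_1$ is real symmetric, with eigenvalues $s_1\ge\dots\ge s_n$ and $s_1>0$. The matrix $T_2$ is real symmetric and nonnegative definite. Their norms are bounded, and their empirical spectral distributions converge to nonrandom laws $\mu_1,\mu_2$. They may be random and independent of $X$, in which case all hypotheses involving them hold almost surely.

The statement relies on Zhang's law of large numbers [Z, Theorem 1.2.1]. It says that the empirical spectral distribution $F^B$ converges almost surely to a law $F=F^{c,\mu_1,\mu_2}$, whose transform $m(z)=\int(x-z)^{-1}dF(x)$ is given by
$$p=-\int\frac{y\,d\mu_2(y)}{z+qy},\qquad q=-c\int\frac{x\,d\mu_1(x)}{1+px},\qquad m=-\int\frac{d\mu_2(y)}{z+qy}.\tag{1}$$
For $\Im z>0$, the pair $(p,q)$ is the unique solution with $\Im p,\Im q>0$, and it is holomorphic in $z$. If $\mu_1$ or $\mu_2$ is $\delta_0$, one takes instead the obvious solution with $q=0$ or $p=0$. We extend these functions to $\Im z<0$ by conjugation. In the notation of [BLP], $p=g_2$ and $q=zg_1$.

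Let $F_n,p_n,q_n,m_n$ be the same objects for $c_n$ and the empirical spectral distributions of $T_1,T_2$. Put $G_n=N(F^B-F_n)$. Define $\phi=\alpha\beta$, where
$$\alpha(z,\zeta)=\int\frac{y^2\,d\mu_2(y)}{(z+q(z)y)(\zeta+q(\zeta)y)},\qquad \beta(z,\zeta)=c\int\frac{x^2\,d\mu_1(x)}{(1+p(z)x)(1+p(\zeta)x)}.$$
With $a^\pm=\max(\pm a,0)$, let $I$ be the closed interval with endpoints
$$\liminf_n\Big(s_n^+\lambda_{\min}(T_2)\big((1-\sqrt c)^+\big)^2-s_n^-\|T_2\|(1+\sqrt c)^2\Big),\qquad \limsup_n\, s_1\|T_2\|(1+\sqrt c)^2 .$$

**Theorem** ([BLP, Theorem 2.1]). *Assume (A1) and (A2). Let $f_1,\dots,f_r$ be functions on $\mathbb R$ that are analytic near $I$. Then $(\int f_a\,dG_n)_{a\le r}$ converges in law to a Gaussian vector $(X_{f_a})_{a\le r}$ with*
$$\mathbb EX_f=\frac1{4\pi i}\oint f(z)\,\frac{d}{dz}\log\big(1-\phi(z,z)\big)\,dz,\tag{2}$$
$$\operatorname{Cov}(X_f,X_g)=\frac1{2\pi^2}\oint\!\!\oint f(z)g(\zeta)\,\partial_z\partial_\zeta\log\big(1-\phi(z,\zeta)\big)\,dz\,d\zeta.\tag{3}$$
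*The logarithms extend holomorphically to $z,\zeta\notin I$, and the contours are positively oriented around $I$.*

Section 6 converts (2) and (3) into the form printed in [BLP], including the choice of contours.

### 1.2 Earlier proofs

The case $T_1=1$ is due to Bai and Silverstein [BS]. Bai, Li and Pan treat Gaussian entries by the method of [BS]. They use a martingale over columns, resolvents with one and two columns removed, and separate analyses of tightness and bias. They then interpolate to general entries, a strategy also used by Lytova and Pastur [LP].

Li, Yin and Zheng [LYZ] extend the model and quote [BLP] for the Gaussian case. Hazarika and Paul [HP] extend the column-removal method to sums of separable components.

Ren, Han, Yang and Chen [RHYC] state a more general theorem, allowing complex entries and any common fourth moment. They use a linearization, and they also write the mean as a logarithmic derivative. Their proof is in a supplement that we have not seen. Their main text refers to Lemma A.28 and equations (292) and (D.143) of that supplement.

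### 1.3 What is new

The contribution is the proof, which simplifies the argument in three ways.

1. **One calculation gives the Gaussian limit.** The drift of our log-determinant is asymptotically $-1/4$ times its bracket. No columns are removed, the bias needs no separate expansion, and Grönwall's inequality replaces the stability analysis of (1).
2. **Crude estimates suffice near the real axis.** A bound of size $\exp(C|\Im z|^{-12})$ gives tightness, by Cauchy's formula with a weight.
3. **The comparison needs only a variance bound and the symmetry $W\mapsto-W$ to remove the third moments.** It also locates the extreme eigenvalues, so the Bai–Yin theorem is not needed.

The comparison allows $\mathbb Ex_{jk}^3$ to vary with $(j,k)$, as (A1) requires. The corresponding sum in §4.1.1 of the arXiv version of [BLP] is estimated without these weights.

The underlying techniques are known. For resolvents along characteristics see [SW], for matrix characteristics and products of resolvents see [CES], and for log-determinants along characteristics see [CL]. The block resolvent and the interpolation by mixtures follow [KY]. The weight argument proves an easy case of Levinson's log log theorem [Le]. Locating eigenvalues with smooth test functions follows [HT].

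### 1.4 Quoted tools

Besides Zhang's theorem and textbook stochastic calculus and complex analysis, we use four general facts.

**(T1)** [DS, Theorem II.13] With probability at least $1-2e^{-s^2/2}$, the $\min(N,n)$ singular values of a standard Gaussian $N\times n$ matrix lie in $[\,|\sqrt N-\sqrt n|-s,\ \sqrt N+\sqrt n+s\,]$.

**(T2)** Let $A$ have independent entries. If they are centered, then [La]
$$\mathbb E\|A\|\le C\Big[\max_j\Big(\sum_k\mathbb EA_{jk}^2\Big)^{1/2}+\max_k\Big(\sum_j\mathbb EA_{jk}^2\Big)^{1/2}+\Big(\sum_{j,k}\mathbb EA_{jk}^4\Big)^{1/4}\Big].$$
If they lie in $[-1,1]$, then $\|A\|$ differs from its median by more than $s$ with probability at most $4e^{-s^2/16}$ [T].

**(T3)** (Efron–Stein.) If $Y$ is a function of independent variables and $Y_a$ results from resampling the $a$-th one, then $\mathbb E|Y-\mathbb EY|^2\le\frac12\sum_a\mathbb E|Y-Y_a|^2$.

**(T4)** (Helffer–Sjöstrand.) Every $g\in C_c^\infty(\mathbb R)$ has the form $g(x)=\int(x-z)^{-1}d\nu(z)$, where $\nu$ is a compactly supported complex measure on $\mathbb C$ with $\int|\Im z|^{-\ell}d|\nu|<\infty$ for all $\ell\geq 0$.

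## 2. Preliminaries

By conditioning and rescaling, assume that $T_1,T_2$ are deterministic with norms less than $1$. By the Cramér–Wold device, it suffices to treat one real function $f$. Write $\eta=\min(1,|\Im z|)$. Constants $C$ do not depend on $n$ or on the spectral parameters.

**Lemma 1.** *For any $c>0$, laws $\mu_1$ on $[-1,1]$ and $\mu_2$ on $[0,1]$, and nonreal $z,\zeta$:*

*(a) $|1+sp(z)|\ge\eta/2$ for $s\in[-1,1]$;*

*(b) $|\phi(z,\zeta)|<1$;*

*(c) $p(z),q(z),m(z)$, and hence $F$, depend continuously on $(c,\mu_1,\mu_2)$.*

*Proof.* Let $\Im z>0$ and $v=\int y|z+qy|^{-2}d\mu_2$. Jensen's inequality gives $v\ge|p|^2$. Taking imaginary parts in (1),
$$\Im p=v\,\Im z+\alpha(z,\bar z)\,\Im q,\qquad \Im q=\beta(z,\bar z)\,\Im p.\tag{4}$$

(a) This is clear if $|p|\le1/2$. Otherwise $|1+sp|=|p|\,|s+1/p|\ge\Im p/|p|\ge|p|\Im z\ge\eta/2$.

(b) If $\mu_2=\delta_0$, then $\phi=0$. Otherwise $(1-\phi(z,\bar z))\Im p=v\Im z>0$. By Cauchy–Schwarz, $|\phi(z,\zeta)|^2\le\phi(z,\bar z)\phi(\zeta,\bar\zeta)<1$.

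(c) All denominators in (1) have modulus at least $\eta/2$. Along a convergent sequence of parameters, $(p,q)$ is therefore bounded, and each limit point solves the limiting system with $\Im p,\Im q\ge0$. Outside the trivial degenerate cases, (4) makes these inequalities strict, so uniqueness identifies the limit. ∎

Call the eigenvalues of $B$ that remain after deleting $(N-n)^+$ zeros *nontrivial*.

**Lemma 2.** *Let $J$ be a compact interval containing $I$ in its interior. For Gaussian $X$, all nontrivial eigenvalues lie in $J$ with probability tending to one. For large $n$, the measure $NF_n-(N-n)^+\delta_0$ is supported in $J$.*

*Proof.* Since $s_n\le T_1\le s_1$, all eigenvalues lie between $-s_n^-\|T_2\|\|W\|^2$ and $s_1\|T_2\|\|W\|^2$. If $s_n\ge0$ and $n\le N$, the nontrivial ones are at least $s_n\lambda_{\min}(T_2)\lambda_{\min}(W^\top W)$. Now (T1) gives the first claim.

For the second, fix a large $n$. Apply the same bounds to the Gaussian model of size $\ell N\times\ell n$, with each $T_a$ replaced by the direct sum of $\ell$ copies. As $\ell\to\infty$, its spectral distribution tends to $F_n$ by Zhang's theorem. ∎

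**Until Section 5 we assume also that $f\in C_c^\infty(\mathbb R)$.** We may then take $T_1,T_2$ invertible. Indeed, add to each a positive multiple of the identity that tends to zero sufficiently fast. This preserves $I,\mu_1,\mu_2$, and by Lemma 1(c) it changes $\int f\,dG_n$ by $o(1)$ in probability.

For $0\le t\le1$ and any real $N\times n$ matrix $W$, define
$$H=\begin{pmatrix}0&W\\W^\top&0\end{pmatrix},\qquad \Lambda_t=\begin{pmatrix}zT_2^{-1}+(1-t)q_n&0\\0&T_1^{-1}+(1-t)p_n\end{pmatrix}=:\begin{pmatrix}Z&0\\0&T^{-1}\end{pmatrix}.$$
From now on, $j$ indexes the first block and $k$ the second.

**Lemma 3.** *For nonreal $z$, the inverse $R=(H-\Lambda_t)^{-1}$ exists, $R^\top=R$, and*
$$\|R\|\le4(1+\|W\|)^2\eta^{-3}.$$

*Proof.* Let $\Im z>0$. Then $\Im Z\ge\eta$ and $\Im T\le0$, while $\|T\|\le2/\eta$ by Lemma 1(a). Hence $Q=(WTW^\top-Z)^{-1}$ exists and has norm at most $1/\eta$. Block inversion gives
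$$R=\begin{pmatrix}1\\TW^\top\end{pmatrix}Q\begin{pmatrix}1&WT\end{pmatrix}-\begin{pmatrix}0&0\\0&T\end{pmatrix},\tag{5}$$
and the bound follows. ∎

## 3. Gaussian entries

Let the entries of $W_t$ be independent Brownian motions with variance $t/N$, and take $W=W_1$. Put $R_t=(H_t-\Lambda_t)^{-1}$ and
$$\tau=\inf\{t:\|W_t\|\ge3+\sqrt c\}.$$
Doob's inequality and (T1) give $\mathbb P(\tau\le1)\le\mathbb E(\|W_1\|-2-\sqrt c)^+\to0$. Up to time $\tau$ we have $\|R_t\|\le\rho:=C\eta^{-3}$.

### Step 1. A log-determinant with the correct centering

For nonreal $z$, define
$$U_t(z)=\log\frac{\det(H_t-\Lambda_t)}{\det(-\Lambda_0)}-tNp_nq_n,$$
using the logarithm that is continuous in $t$ and vanishes at $t=0$. This is holomorphic in $z$. We claim that
$$U_1(z)=\int\log(z-x)\,dG_n(x).\tag{6}$$

First, $\det(H_1-\Lambda_1)$ is a constant multiple of $\det(z-B)$. Next, regard $\log\det\Lambda_0+Np_nq_n$ as a function of $(z,p_n,q_n)$. By (1), its partial derivatives are $(-Nm_n,0,0)$. Thus both sides of (6) have derivative $\operatorname{tr}(z-B)^{-1}+Nm_n$.

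As $z\to\pm i\infty$, we have $p_n\to0$ and $q_n$ stays bounded. The determinant ratio equals $\det(\Lambda_0^{-1}\Lambda_t)\det(1-Z^{-1}W_tTW_t^\top)$, which tends to $1$ uniformly in $t$. So $U_1\to0$. The right side of (6) also tends to zero, since $G_n(\mathbb R)=0$. This proves (6).

### Step 2. Itô's formula

Let $P_1,P_2$ be the two block projections, and write
$$\langle A\rangle=N^{-1}\operatorname{tr}A,\qquad \mathcal S(A)=\langle P_2A\rangle P_1+\langle P_1A\rangle P_2,\qquad A^\circ=P_1A^\top P_2+P_2A^\top P_1.$$
Entrywise multiplication gives
$$dH\,A\,dH=\big(\mathcal S(A)+N^{-1}A^\circ\big)\,dt.\tag{7}$$
Also, the martingale differential $\langle A\,dH\rangle$ has quadratic variation at most $C\|A\|^2N^{-2}dt$.

Equations (1) say that $\langle P_1R_0\rangle=p_n$ and $\langle P_2R_0\rangle=q_n$. Therefore $d(H-\Lambda)=dH+\mathcal S(R_0)\,dt$. Put $\varepsilon_a=\langle P_a(R-R_0)\rangle$ for $a=1,2$. Itô's formula gives
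$$dR=-R\,dH\,R+R\big(\varepsilon_2P_1+\varepsilon_1P_2+N^{-1}R^\circ\big)R\,dt,\tag{8}$$
$$dU=\operatorname{tr}(R\,dH)-\langle P_1RP_2R\rangle\,dt-N\varepsilon_1\varepsilon_2\,dt.\tag{9}$$
To check (9), note that its drift is
$$\operatorname{tr}R\,\mathcal S(R_0)-\tfrac12\operatorname{tr}R\,\mathcal S(R)-Np_nq_n-\tfrac1{2N}\operatorname{tr}RR^\circ .$$
The first three terms sum to $-N\varepsilon_1\varepsilon_2$, and the last is $-\langle P_1RP_2R\rangle$.

Take block traces in (8). The function $e(t)=\mathbb E(|\varepsilon_1|^2+|\varepsilon_2|^2)_{t\wedge\tau}$ satisfies
$$e(t)\le C\rho^6N^{-2}+C\rho^4\int_0^te(s)\,ds.$$
Grönwall's inequality, followed by (9), yields
$$\sup_{t\le1}e(t)\le N^{-2}\exp(C\eta^{-12}),\qquad \mathbb E|U_{1\wedge\tau}(z)|\le\exp(C\eta^{-12}).\tag{10}$$
In particular, the last term of (9) is negligible for fixed $z$.

### Step 3. The Riccati equation

Fix nonreal $z,\zeta$. In this step constants may depend on them. Write $R=R_t(z)$ and $\tilde R=R_t(\zeta)$, and define the $2\times2$ matrices
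$$\Omega_{ab}=\langle P_aRP_b\tilde R\rangle,\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Apply (8) to both factors. By (7), the cross term $\langle P_a\,dR\,P_b\,d\tilde R\rangle$ equals, up to $O(N^{-1})\,dt$,
$$\langle P_aR\,\mathcal S(RP_b\tilde R)\,\tilde R\rangle\,dt=(\Omega_{a1}\Omega_{2b}+\Omega_{a2}\Omega_{1b})\,dt.$$
The other drift terms and the martingale terms contribute $O(N^{-1})$ in $L^1$, by (10) and the quadratic variation bound. Thus, uniformly in $t\le1$,
$$\Omega(t\wedge\tau)=\Omega(0)+\int_0^{t\wedge\tau}\Omega\sigma\Omega\,ds+O_{L^1}(N^{-1}).$$

By Lemma 1, $\Omega(0)\to\operatorname{diag}(\alpha,\beta)$. The solution of $\dot\omega=\omega\sigma\omega$ with this initial value is
$$\omega(t)=\frac1{1-t^2\phi}\begin{pmatrix}\alpha&t\phi\\t\phi&\beta\end{pmatrix}.$$
It is bounded on $[0,1]$ because $|\phi|<1$. Since $\Omega$ is bounded up to time $\tau$, Grönwall's inequality gives $\sup_{t\le 1}\mathbb E\|(\Omega-\omega)(t\wedge\tau)\|\to0$. Hence
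$$\int_0^{1\wedge\tau}\Omega_{12}\,dt\longrightarrow-\tfrac12\log\big(1-\phi(z,\zeta)\big)\quad\text{in }L^1.\tag{11}$$

This limit determines both remaining terms of (9). The drift is $-\Omega_{12}$ with $\zeta=z$, and the bracket of the martingale terms is
$$\operatorname{tr}(R\,dH)\operatorname{tr}(\tilde R\,dH)=\frac4N\sum_{j,k}R_{jk}\tilde R_{jk}\,dt=4\Omega_{12}\,dt.$$

Let $Y$ be the real part of a finite linear combination of these martingales, at time $1\wedge\tau$. Its bracket $[Y]$ is bounded. Since $\overline{R(z)}=R(\bar z)$, (11) shows that $[Y]$ tends in probability to a constant $v$. The identity $\mathbb Ee^{iY+[Y]/2}=1$ then gives $\mathbb Ee^{iY}\to e^{-v/2}$.

So the finite-dimensional distributions of $U_1$ on $\mathbb C\setminus\mathbb R$ converge to those of a Gaussian field $V$ with
$$\mathbb EV(z)=\tfrac12\log\big(1-\phi(z,z)\big),\qquad \operatorname{Cov}\big(V(z),V(\zeta)\big)=-2\log\big(1-\phi(z,\zeta)\big).\tag{12}$$
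The covariance here is bilinear, without conjugation.

### Step 4. Crossing the real axis

Take any $J$ as in Lemma 2. The event that $\tau>1$ and $G_n$ is supported in $J$ has probability tending to one. Let $V_n=U_1$ on this event and $V_n=0$ otherwise. By (6) and $G_n(\mathbb R)=0$, the function $V_n$ extends holomorphically to $\mathbb C\setminus J$.

We claim that $\sup_n\mathbb E|V_n(z)|$ is locally bounded on $\mathbb C\setminus J$. Off the real axis this is (10). Let $[a,b]$ be disjoint from $J$, with $0<b-a\le1$. Let $\mathcal D$ be the rhombus with diagonal $[a,b]$ whose sides make the angle $\pi/36$ with the real axis. Put
$$h(z)=\exp\big(-L(z-a)^{-12}-L(b-z)^{-12}\big).$$
On $\mathcal D$, each of the two powers has real part at least half its modulus. So $h$ extends continuously by zero at $a$ and $b$.

On $\partial\mathcal D$ we have $\eta=\sin(\pi/36)\min(|z-a|,|b-z|)$. For a large constant $L$, (10) therefore gives $\mathbb E|hV_n|\le1$ there. Cauchy's formula for $hV_n$ yields
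$$\mathbb E|V_n(z)|\le\frac{\operatorname{length}(\partial\mathcal D)}{2\pi\,|h(z)|\operatorname{dist}(z,\partial\mathcal D)}$$
inside $\mathcal D$. This proves the claim.

By the mean value property, the expected supremum of $|V_n|$ over each compact subset of $\mathbb C\setminus J$ is bounded in $n$. By Montel's theorem, $(V_n)$ is tight for locally uniform convergence. Step 3 and continuity identify every subsequential limit, so $V_n$ converges in law to a holomorphic Gaussian field $V$ on $\mathbb C\setminus J$.

By Fatou's lemma $\mathbb E|V|$ is locally bounded, and so is $\mathbb E|V|^2$ because $V$ is Gaussian. Its mean and covariance are therefore holomorphic extensions of (12).

Finally, choose $J$ so close to $I$ that $f$ is analytic near $J$. With probability tending to one,
$$\int f\,dG_n=\frac1{2\pi i}\oint f(z)V_n'(z)\,dz.$$
The right side is a continuous linear functional of $V_n$. It converges to a Gaussian variable, and (12) gives (2) and (3).

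## 4. General entries

We show that $\mathbb E\exp(i\operatorname{tr}f(B))$ differs by $o(1)$ from its Gaussian value, for every real $f\in C_c^\infty(\mathbb R)$. Applied to multiples of $f$, this transfers the result of Section 3.

### Step 1. A comparison formula

Put $y_{jk}=x_{jk}/\sqrt N$ and $w^1_{jk}=y_{jk}\mathbf 1_{|y_{jk}|\le1}$. Define $w^0_{jk}$ in the same way from standard Gaussian variables. By (A1),
$$\gamma_n(\delta):=\sum_{j,k}\mathbb E\,y_{jk}^4\mathbf 1_{|y_{jk}|>\delta}\to0\qquad(\delta>0).$$
Truncation changes the matrix with probability at most $\gamma_n(1)$. For $1\le\ell\le4$, it changes the $\ell$-th moments by at most $\gamma_n(1)$ in total. Also $\sum\mathbb E|w^1_{jk}|^5\le3c_n\delta+\gamma_n(\delta)$. The same holds in the Gaussian case. So it suffices to compare the truncated matrices, and
$$\sum_{j,k}\Big(\sum_{\ell=1,2,4}\big|\mathbb E(w^1_{jk})^\ell-\mathbb E(w^0_{jk})^\ell\big|+\mathbb E|w^1_{jk}|^5+\mathbb E|w^0_{jk}|^5\Big)\to0.\tag{13}$$
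The third moments differ by $\kappa_{jk}:=\mathbb E(w^1_{jk})^3=O(N^{-3/2})$.

For $\theta\in[0,1]$, let $\mathbb E_\theta$ denote expectation when $W$ has independent entries $w_{jk}$ with laws
$$\theta\operatorname{Law}(w^1_{jk})+(1-\theta)\operatorname{Law}(w^0_{jk}).$$
These entries satisfy $|w_{jk}|\le1$, $|\mathbb E_\theta w_{jk}|\le3N^{-2}$, and $\mathbb E_\theta|w_{jk}|^\ell\le3N^{-\ell/2}$ for $\ell\le4$. By (T2), every moment of $\|W\|$ is bounded uniformly in $n$ and $\theta$. All estimates below are uniform in $\theta$. Write $\partial_{jk}=\partial/\partial w_{jk}$.

**Lemma 4.** *If $|\partial_{jk}^\ell\Phi(W)|\le L(1+\|W\|)^C$ for all $j,k$ and $1\le\ell\le5$, then*
$$\frac d{d\theta}\mathbb E_\theta\Phi=\frac16\sum_{j,k}\kappa_{jk}\,\mathbb E_\theta\partial_{jk}^3\Phi+L\cdot o(1).$$

*Proof.* Let $\varphi_{jk}(s)$ be the expectation of $\Phi$ with the entry $w_{jk}$ fixed at $s$. Its first five derivatives are $O(L)$ on $[-1,1]$. Since $\mathbb E_\theta\Phi$ is affine in the law of each entry,
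$$\frac d{d\theta}\mathbb E_\theta\Phi=\sum_{j,k}\mathbb E\big[\varphi_{jk}(w_{jk}^1)-\varphi_{jk}(w^0_{jk})\big].$$
By Taylor's formula and (13), this is $\frac16\sum\kappa_{jk}\varphi_{jk}'''(0)+L\cdot o(1)$. A second Taylor expansion gives
$$\mathbb E_\theta\partial_{jk}^3\Phi=\mathbb E_\theta\varphi_{jk}'''(w_{jk})=\varphi_{jk}'''(0)+O(L/N).$$
Since $\sum|\kappa_{jk}|=O(\sqrt N)$, the lemma follows. ∎

### Step 2. The third moments do not contribute

From now on $R=(H-\Lambda_1)^{-1}$, and $K=(R_{jk})$ is its upper right block. With $\Delta=e_je_k^\top+e_ke_j^\top$, we have $\partial_{jk}R=-R\Delta R$.

Put $\rho=4(3+\|W\|)^2\eta^{-3}$, using the smallest $\eta$ when several spectral parameters occur. By Lemma 3, $\rho$ bounds $\|R\|$, even after one entry of $W$ is changed within $[-1,1]$. We write $a\lesssim b$ for $a\le C\eta^{-C}b$, so every fixed moment of $\rho$ is $\lesssim1$. Let $\|\cdot\|_F$ be the Frobenius norm.

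**Lemma 5.** *For nonreal $z,\zeta$ and any deterministic matrix $A$:*

*(a) $\mathbb E_\theta|\operatorname{tr}A(R-\mathbb E_\theta R)|^2\lesssim N^{-1}\|A\|_F^2$;*

*(b) $\|\mathbb E_\theta K\|_F\lesssim N^{1/4}$;*

*(c) $\mathbb E_\theta\big|\sum_{j,k}\kappa_{jk}R_{jj}(z)R_{kk}(z)R_{jk}(\zeta)\big|\lesssim N^{-1/4}$.*

*Proof.* (a) Replace $w=w_{jk}$ by an independent copy $\hat w$, obtaining $\hat R$. With $s=\hat w-w$, the resolvent identity gives
$$\hat R-R=-sR\Delta R+s^2R\Delta\hat R\Delta R.$$
Put $M=RAR$. Since $|s|\le2$,
$$|\operatorname{tr}A(\hat R-R)|\le C\rho\Big(|s|\big(|M_{jk}|+|M_{kj}|\big)+s^2\big(|M_{jj}|+|M_{kk}|\big)\Big).$$
The left side is symmetric in $w,\hat w$. In (T3) we may therefore restrict to the event $|w|\le|\hat w|$, at the cost of a factor $2$. On that event $|s|\le2|\hat w|$. As $\hat w$ is independent of $(\rho,M)$, the variance is at most
$$C\,\mathbb E_\theta\,\rho^2\sum_{j,k}\Big(\frac{|M_{jk}|^2+|M_{kj}|^2}N+\frac{|M_{jj}|^2+|M_{kk}|^2}{N^2}\Big)\le\frac CN\,\mathbb E_\theta\,\rho^2\|M\|_F^2\lesssim\frac{\|A\|_F^2}N.$$

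(b) Fix $\theta_0$, and let $A=(\mathbb E_{\theta_0}K)^*$ and $\Phi=\operatorname{tr}AK$. Then $\|A\|\lesssim1$. Each derivative $\partial_{jk}^\ell R=(-1)^\ell\ell!\,(R\Delta)^\ell R$ has rank at most two, so Lemma 4 applies with $L\lesssim1$. It gives $|\frac d{d\theta}\mathbb E_\theta\Phi|\lesssim\sqrt N$.

By (5), $K$ is an odd function of $W$. The law of $W$ is symmetric at $\theta=0$, so $\mathbb E_0\Phi=0$. Therefore $\|\mathbb E_{\theta_0}K\|_F^2=\mathbb E_{\theta_0}\Phi\lesssim\sqrt N$.

(c) Replace $R_{jj}(z)$ and $R_{kk}(z)$ by their means. Every row and column of $R(\zeta)$ has $\ell^1$ norm at most $C\sqrt N\rho$. By Cauchy–Schwarz and (a), the expected error is at most
$$CN^{-3/2}\sqrt N\sum_{a=1}^{N+n}\mathbb E_\theta\Big[\rho\,(\rho+\mathbb E_\theta\rho)\,|R_{aa}-\mathbb E_\theta R_{aa}|\Big]\lesssim N^{-1/2}.$$
What remains is $\sum A_{jk}R_{jk}(\zeta)$, where $A_{jk}=\kappa_{jk}\,\mathbb E_\theta R_{jj}\,\mathbb E_\theta R_{kk}$ satisfies $\|A\|_F\lesssim N^{-1/2}$. Its standard deviation is $\lesssim N^{-1}$ by (a). Its mean has modulus $\lesssim N^{-1/4}$ by (b). ∎

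### Step 3. Comparing characteristic functions

Let $S=\operatorname{tr}f(B)$ and $\Phi=e^{iS}$. Let $\nu$ represent $f'$ as in (T4), and write $\partial=\partial_{jk}$. By (5),
$$\partial S=2\big(T_2^{1/2}f'(B)T_2^{1/2}WT_1\big)_{jk}=2\int R_{jk}\,d\nu.$$
All powers of $1/\eta$ are integrable against $|\nu|$, so Lemma 4 applies to $\Phi$ with $L=O(1)$. Differentiating further,
$$\partial^2S=-2\int(R_{jj}R_{kk}+R_{jk}^2)\,d\nu,\qquad \partial^3S=\int(12R_{jj}R_{kk}R_{jk}+4R_{jk}^3)\,d\nu,$$
$$\partial^3\Phi=\Phi\,\big(i\,\partial^3S-3\,\partial S\,\partial^2S-i(\partial S)^3\big).$$

Thus $\sum\kappa_{jk}\partial_{jk}^3\Phi$ is $\Phi$ times a fixed linear combination of integrals, against copies of $\nu$, of two kinds of sums. The first kind is bounded in Lemma 5(c). The second satisfies
$$\Big|\sum_{j,k}\kappa_{jk}R_{jk}(z_1)R_{jk}(z_2)R_{jk}(z_3)\Big|\le CN^{-3/2}\rho\,\|R(z_1)\|_F\|R(z_2)\|_F\le CN^{-1/2}\rho^3.$$
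Since $|\Phi|=1$, Lemma 4 gives $\frac d{d\theta}\mathbb E_\theta\Phi=o(1)$. Integrating over $\theta$ proves the theorem for all $f\in C_c^\infty(\mathbb R)$ that are analytic near $I$.

## 5. General test functions

Now let $f$ be analytic near $I$ and arbitrary elsewhere. Choose compact intervals $J,J'$ with $I\subset\operatorname{int}J$ and $J\subset\operatorname{int}J'$, such that $f$ is analytic near $J'$.

Given $L>0$, take a nonnegative $\psi\in C_c^\infty(\mathbb R)$ that vanishes on $J$ and equals $1$ on $[-L,L]\setminus J'$. The case already proved gives $\int\psi\,dG_n\to0$ in probability, since (2) and (3) vanish for $\psi$. By the second part of Lemma 2, for large $n$ this integral is the sum of $\psi$ over the nontrivial eigenvalues. With probability tending to one, none of them therefore lies in $[-L,L]\setminus J'$.

The norms $\|B\|\le\|W\|^2$ are tight by Step 1 of Section 4. Letting $L\to\infty$, we conclude that $G_n$ is supported in $J'$ with probability tending to one. We may thus replace $f$ by a function in $C_c^\infty(\mathbb R)$ that agrees with it on $J'$. **This completes the proof of the theorem.** ∎

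## 6. Agreement with the formulas of Bai, Li and Pan

This section only rewrites the limit. Assume $\mu_1,\mu_2\ne\delta_0$, since otherwise $\phi=0$ and the limit vanishes.

**Covariance.** Comparing (1) at $z$ and $\zeta$ gives
$$\alpha=\frac{zp(z)-\zeta p(\zeta)}{\zeta q(z)-zq(\zeta)},\qquad\beta=\frac{q(z)-q(\zeta)}{p(z)-p(\zeta)}.\tag{14}$$
So $\phi$ is the function called $f(z_1,z_2)$ in [BLP]. Since $\int_0^\phi(1-s)^{-1}ds=-\log(1-\phi)$, formula (3) is their covariance. Their arXiv display omits the test functions from the integrand, which is a misprint.

**Mean.** Put
$$a_{rs}=\int\frac{y^r\,d\mu_2}{(z+qy)^s},\qquad b_{rs}=c\int\frac{x^r\,d\mu_1}{(1+px)^s},$$
and abbreviate $\alpha=a_{22}$, $\beta=b_{22}$, $u=a_{12}$ and $D=1-\alpha\beta$. The mean in [BLP] is
$$-\frac1{2\pi i}\oint f\,\frac{d_1-d_2}{1-z\beta u/b_{12}}\,dz,\qquad d_1=-\frac{\beta a_{23}+\alpha ub_{33}}D,\qquad d_2=-\frac{\alpha\beta ub_{23}}{b_{12}D}.$$
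The definitions and (1) give
$$b_{12}+p\beta=-q,\qquad zu+q\alpha=-p,\qquad b_{23}+pb_{33}=\beta,\qquad za_{23}+qa_{33}=\alpha.$$
Hence $b_{12}-z\beta u=-qD$, and
$$b_{12}D(d_1-d_2)=(qD-z\beta u)\beta a_{23}+\alpha u(\beta^2+qb_{33})=q\Theta,$$
where $\Theta=D\beta a_{23}+u(\beta^2a_{33}+\alpha b_{33})$. Their kernel is therefore $-\Theta/D^2$.

Differentiating (1) gives $p'=u/D$ and $q'=\beta u/D$. It follows that
$$\tfrac12D'=\beta(a_{23}+a_{33}q')+\alpha b_{33}p'=\Theta/D.$$
So their kernel equals $-\frac12(\log D)'$, which gives (2).

**Contours.** The contours in [BLP] enclose $\operatorname{supp}F$. By (1), $0\le\Im p\le\Im m$ in the upper half-plane. Thus $p$ extends by reflection to $\mathbb C\setminus\operatorname{supp}F$, and $q=-(1+zm)/p$ extends meromorphically.

By (14), $\phi$ is meromorphic on $(\mathbb C\setminus\operatorname{supp}F)^2$. It is bounded by $1$ on a dense set, so it is holomorphic, and $|\phi|<1$ by the maximum principle. The contours may therefore be deformed freely off $\operatorname{supp}F$, within the domain of the test functions.

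By Lemma 2, the only possible point of $\operatorname{supp}F\setminus I$ is $0$. If $0\notin I$, the kernels are holomorphic there, so enclosing it makes no difference.
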